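\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\tO{\widetilde{O}}
\def\tx{\widetilde{x}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Sharp conditions for root-$n$ and efficient estimation in time-varying regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear regression with locally stationary regressors and errors, in which some coefficients are constant and the others are unknown functions of time. Let $\alpha$ and $\gamma$ be the H\"older exponents in time of these functions and of the regressors, and let the tails of the functional dependence measure be $O(k^{-\nu})$. We prove that the constant coefficients can be estimated at the rate $\sqrt n$ if and only if $\frac1{\alpha+\gamma}+\frac1{1+\nu}\le2$. We obtain a Gaussian limit when the inequality is strict, and the minimax exponent when it fails. For martingale difference errors, we construct an estimator that attains the efficient variance under conditional heteroscedasticity of unknown form, which may depend on time and on the whole observed past. The smoothness condition is then $\alpha+\gamma>1/2$, and we show that it is necessary.
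\end{abstract}

\section{Introduction}
A regression in which only some of the coefficients drift is a natural compromise between a stable linear model and a fully time-varying one. It takes the form
\begin{equation}\label{model}
y_i=x_{1,i}'\beta_1+x_{2,i}'\beta_2(i/n)+e_i,\quad 1\le i\le n,
\end{equation}
where $x_i=(x_{1,i}',x_{2,i}')'\in\R^{p_1+p_2}$ and $e_i$ are dependent and locally stationary. The parameter of interest is $\beta_1$.

\citet{ZW} estimated $\beta_1$ at the rate $\sqrt n$ by averaging a local estimator of all the coefficients. \citet{Tr} used partial regressions instead. His Theorem 1 gives asymptotic normality when $\beta_2$ and the data are Lipschitz in time, $x_i$ has more than $32/7$ moments and the dependence decays at a suitable polynomial rate. For martingale difference errors he identified an efficient information matrix $\Sigma^*$. His Theorem 2 attains the variance $(\Sigma^*)^{-1}$ for independent errors with more than four moments and a deterministic Lipschitz variance. The case of a general conditional variance was left open.

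Among later contributions, \citet{Mies} estimates time integrals of local parameters under geometric decay of dependence, with a pilot estimator that works for H\"older exponents larger than $1/2$. \citet{GKLN} obtain the parametric rate and robust standard errors in model (\ref{model}) under a different type of heterogeneity of the regressors. \citet{SS} use estimated precision weights to test conditional independence in nonstationary series, under a product condition on the rates of two nuisance estimators. For independent data more is known. Adaptation to heteroscedasticity goes back to work such as \citet{Rob87}, and is discussed for varying coefficient models by \citet{ALL}. In partially linear models, it is enough that two H\"older exponents add up to more than $1/2$ \citep{WBC,NR}; see \citet{RTLV} for related lower bounds.

In this paper we determine how much smoothness the dependent model (\ref{model}) requires, and we solve the efficiency problem for a general conditional variance. Let $\alpha$ and $\gamma$ be the H\"older exponents of $\beta_2$ and of the regressors, let $\nu\ge0$ be the decay exponent of the dependence, and set
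\begin{equation}\label{rho}
s=\alpha+\gamma,\qquad \varrho=\left(\frac1s+\frac1{1+\nu}\right)^{-1}.
\end{equation}
\begin{itemize}
\item For general errors, the limit law in Theorem 1 of \citet{Tr} is attained as soon as $\varrho>1/2$, with four moments for $x_i$ and two for $x_ie_i$. If $\varrho\le1/2$, the rate $n^{-\varrho}$ is attained (Theorem \ref{th1}).
\item For martingale difference errors with more than two moments, a single estimator attains $(\Sigma^*)^{-1}$ for every $s>1/2$, with no rate of decay for the dependence. The conditional variance is an unknown measurable function of the observed past (Theorem \ref{th2}).
\item Neither the exponent $\varrho$ nor the condition $s>1/2$ can be improved (Theorem \ref{th3}).
\end{itemize}

Our estimators use the residuals of a gradient recursion as instruments. The products of these residuals with $x_{2,i}$ telescope, and this removes $\beta_2$ from the estimating equation. The same telescoping is the basis of the gradient equilibrium of \citet{AJT}. Predictable weights built by a recursion were used for debiasing by \citet{DMST}. We also borrow the use of a lagged nuisance estimate from \citet{Mies}, and the combination of two step sizes from \citet{MPR}.

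Section 2 contains the assumptions, the two estimators and their asymptotic properties. Section 3 is devoted to lower bounds. Theorems \ref{th1} and \ref{th2} are proved in Section 4.

\section{Semiparametric estimation with rough coefficients}
We write $|\cdot|$ for the Euclidean and operator norms and $\|\cdot\|_r$ for the $\L^r$ norm. The letters $C$ and $\epsilon$ denote positive constants which do not depend on $n$ and may change from line to line.

Let $(\xi_k)_{k\in\Z}$ be i.i.d. We identify $\F_i=(\xi_i,\xi_{i-1},\ldots)$ with the $\sigma$-field it generates. An \emph{array} is a family $W_i=G_{n,i}(\F_i)$, $1\le i\le n$. If $V$ is a function of the innovations, $V^{(t)}$ is obtained by replacing $\xi_t$ with an independent copy. The functional dependence measure of \citet{Wu} and its tails are
$$\delta_{k,r}(W)=\sup_{n,i}\|W_i-W_i^{(i-k)}\|_r,\qquad \Theta_{k,r}(W)=\sum_{l\ge k}\delta_{l,r}(W).$$
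A statement on the convergence of $W_i$ as $n\to\infty$ and $i/n\to u$ always refers to the shifted variable $G_{n,i}(\F_0)$. The array is \emph{locally stationary} if there are stationary processes $W_i(u)=G(u,\F_i)$, $u\in[0,1]$, such that $W_i\to W_0(u)$ in $\L^2$ as $i/n\to u$. Equivalently, $u\mapsto W_0(u)$ is continuous in $\L^2$ and $\max_i\|W_i-W_i(i/n)\|_2\to0$. The array is \emph{$\gamma$-regular} if
$$\|G_{n,i}(\F_0)-G_{n,j}(\F_0)\|_2\le C\left|(i-j)/n\right|^{\gamma},\quad 1\le i,j\le n.$$

\subsection{Estimation of $\beta_1$ for general errors}
Let $\alpha,\gamma\in(0,1]$ and $\nu\ge0$. The parameters $\beta_1$ and $\beta_2$ may depend on $n$. The following conditions are required for large $n$.
\begin{description}
\item[A1] $|\beta_2(u)|\le C$ and $|\beta_2(u)-\beta_2(w)|\le C|u-w|^\alpha$ for $u,w\in[0,1]$.
\item[A2] The array $x$ is locally stationary and $\gamma$-regular, $\|x_i\|_4\le C$, and $\E x_ix_i'\succeq c_0I$ for some $c_0>0$.
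\item[A3] The array $xe=(x_ie_i)$ is centered and locally stationary, and $\Theta_{k,4}(x)+\Theta_{k,2}(xe)\le C(1+k)^{-\nu}$ for $k\ge0$.
\end{description}
We set
$$M_i=\E x_{2,i}x_{2,i}',\qquad q_i=M_i^{-1}\E x_{2,i}x_{1,i}',\qquad \tx_{1,i}=x_{1,i}-q_i'x_{2,i},$$
and we define $\tx_{1,i}(u)$ from $x_i(u)$ in the same way.

Choose integers $m$ and $K$ with $N=Km\le n$, and consider the blocks $I_k=\{(k-1)m+1,\ldots,km\}$, $1\le k\le K$. For a step size $\eta>0$, start from the $p_2\times p_1$ matrices $Q_1=Q_2=0$ and define
\begin{equation}\label{rec1}
z_i(\eta)=x_{1,i}-Q_k'x_{2,i}\quad(i\in I_k),\qquad Q_{k+2}=Q_k+\frac\eta m\sum_{i\in I_k}x_{2,i}z_i(\eta)'.
\end{equation}
Thus a whole block separates $I_k$ from the data used in $Q_k$. Running the recursion with two step sizes, we put
$$z_i=2z_i(2\eta)-z_i(\eta),\qquad \hat\beta_1=\Big(\sum_{i=1}^Nz_ix_{1,i}'\Big)^{-1}\sum_{i=1}^Nz_iy_i.$$
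Here and below, the inverse of a singular matrix is set to $0$.

\begin{theo}\label{th1}
Assume {\bf A1--A3}, and let $s$ and $\varrho$ be given by (\ref{rho}).
\begin{enumerate}
\item Suppose that $\varrho>1/2$. Take $m\asymp n^c$ with $\frac1{2(1+\nu)}<c<1-\frac1{2s}$, $K=\lfloor n/m\rfloor$ and $\eta=1/\log n$. Then
$$\sqrt n\big(\hat\beta_1-\beta_1\big)\Rightarrow\mathcal N\big(0,\Sigma_1^{-1}\Sigma_2\Sigma_1^{-1}\big),$$
where
$$\Sigma_1=\int_0^1\E\big[\tx_{1,0}(u)\tx_{1,0}(u)'\big]du,\quad
\Sigma_2=\int_0^1\sum_{l\in\Z}\mathrm{Cov}\big[\tx_{1,0}(u)e_0(u),\tx_{1,l}(u)e_l(u)\big]du.$$
\item Suppose that $\varrho\le1/2$. Take $m=\lfloor n^{\varrho/(1+\nu)}\rfloor$, $K=\lfloor m^{1+2\nu}\rfloor$ and a fixed $\eta\le(4\sup_{n,i}\E|x_i|^2)^{-1}$. Then $\hat\beta_1-\beta_1=O_\P(n^{-\varrho})$.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item The interval for $c$ is nonempty exactly when $\varrho>1/2$. In the second part, $N\le m^{2+2\nu}\le n$, as required.
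\item Assumptions A1--A4 of \citet{Tr} imply ours with $\alpha=\gamma=1$ and $\nu=0$. Hence $\hat\beta_1$ has the limit law of his estimator for every $c\in(1/2,3/4)$. His decay conditions, his additional moments and the Lipschitz condition on $x_ie_i$ are not needed.
\item When the regressors are as rough as the coefficients, as is typical with lagged responses, one takes $\gamma=\alpha$. The condition $\varrho>1/2$ becomes $\alpha>\frac{1+\nu}{2+4\nu}$. This threshold decreases from $1/2$ to $1/4$ as $\nu$ increases.
\item By comparison, the usual requirement that the product of the nonparametric rates $n^{-\alpha/(2\alpha+1)}$ and $n^{-\gamma/(2\gamma+1)}$ be $o(n^{-1/2})$ means $\alpha\gamma>1/4$, which forces $s>1$.
\end{enumerate}

\subsection{Efficient estimation with an unknown conditional variance}
We keep {\bf A1--A2} and replace {\bf A3} with the following conditions.
\begin{description}
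\item[B1] We observe an array $v_i$ which contains $x_i$ as a subvector. It is $\F_{i-1}$-measurable, locally stationary and $\gamma$-regular, and $\Theta_{0,4}(v)<\infty$.
\item[B2] The array $e$ is locally stationary, $\Theta_{0,2}(e)<\infty$ and $\|e_i\|_r\le C$ for some $r>2$. Moreover $\E(e_i|\F_{i-1})=0$ and $\sigma_i^2:=\E(e_i^2|\F_{i-1})\ge\sigma_-^2$ for a constant $\sigma_->0$.
\item[B3] For each $u$, the variable $\sigma_0(u)^2:=\E(e_0(u)^2|\F_{-1})$ is measurable with respect to the completed $\sigma$-field $\mathcal V(u)$ generated by $(v_l(u))_{l\le0}$.
\end{description}
Following \citet{Tr}, we set
$$q^*(u)=\E^{-1}\Big[\frac{x_{2,0}(u)x_{2,0}(u)'}{\sigma_0(u)^2}\Big]\E\Big[\frac{x_{2,0}(u)x_{1,0}(u)'}{\sigma_0(u)^2}\Big],\qquad
\Sigma^*=\int_0^1\E\Big[\frac{\tx^*_{1,0}(u)\tx^*_{1,0}(u)'}{\sigma_0(u)^2}\Big]du,$$
where $\tx^*_{1,0}(u)=x_{1,0}(u)-q^*(u)'x_{2,0}(u)$. The infeasible optimal instrument is
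$$z_i^*=\sigma_i^{-2}\big(x_{1,i}-q^*(i/n)'x_{2,i}\big).$$
We do not estimate $\sigma_i$. Instead we build many instruments, each of which removes $\beta_2$, and we combine them by a regularized method of moments. For this last step we follow the idea of \citet{New} and \citet{CF}.

Consider the pairs $(d,g)$ in which $d\ge1$ is an integer and
$$g(u,w_1,\ldots,w_d)=\cos(t_*+t_0u+t_1'w_1+\cdots+t_d'w_d)$$
has rational coefficients. List all these pairs, with repetitions allowed, so that in the $j$-th pair $d$ and the absolute values of the coefficients are at most $j$. Put $\kappa_i=(1+|x_i|^2)^{-1/2}$ and $a_i=\kappa_ix_{2,i}$. For the $j$-th pair, let $\pi_i=b_i=0$ if $i<d$, and otherwise
$$\pi_i=\lambda_{\min}\Big(\frac1d\sum_{l=i-d+1}^ia_la_l'\Big),\qquad b_i=\pi_i\,g(i/n,v_i,\ldots,v_{i-d+1}).$$
Starting from $S_0=0$, define
\begin{equation}\label{rec2}
z_{j,i}=\kappa_i\big(b_i-a_i'S_{i-1}\big),\qquad S_i=S_{i-1}+d^{-1}x_{2,i}z_{j,i}.
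\end{equation}
The factor $\pi_i$ switches off the input when the recent regressors are degenerate. It keeps $S_i$ bounded along every sample path.

Next, split $\{1,\ldots,n\}$ into $\lceil n^{1/4}\rceil$ segments whose lengths differ by at most one. On each segment regress $y_i$ on $x_i$ by least squares with weights $\kappa_i^2$, and call $\hat e_i$ the residuals. With $J=\lceil\log n\rceil$ and $Z_i=(z_{1,i},\ldots,z_{J,i})'$, we set
$$\hat D=\frac1n\sum_{i=1}^nZ_ix_{1,i}',\qquad\hat\Omega=\frac1n\sum_{i=1}^nZ_iZ_i'\hat e_i^2,\qquad\hat\Pi=\big(\hat\Omega+J^{-1}I\big)^{-1}\hat D,$$
$$\hat\beta_1^*=\big(\hat\Pi'\hat D\big)^{-1}\hat\Pi'\,\frac1n\sum_{i=1}^nZ_iy_i.$$

\begin{theo}\label{th2}
Assume {\bf A1--A2} and {\bf B1--B3}. Then $\hat\Pi'\hat D\to\Sigma^*$ in probability. If $s>1/2$, then
$$\sqrt n\big(\hat\beta_1^*-\beta_1\big)=(\Sigma^*)^{-1}\frac1{\sqrt n}\sum_{i=1}^nz_i^*e_i+o_\P(1)\Rightarrow\mathcal N\big(0,(\Sigma^*)^{-1}\big).$$
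If $s\le1/2$, then $\hat\beta_1^*-\beta_1=O_\P\big(n^{-s}(\log n)^C\big)$.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item The estimator does not depend on $\alpha$, $\gamma$ or $r$. The choice $v_i=x_i$ covers the setting of Theorem 2 in \citet{Tr}, and it also allows the variances $\sigma^2(u,x_0(u))$ left open there. If $v_i=(x_i',y_{i-1})'$ satisfies {\bf B1}, then {\bf B3} allows variances of GARCH type.
\item For a Gaussian autoregression with exogenous covariates, \citet[Proposition 2 and Corollary 1]{Tr} proved that $(\Sigma^*)^{-1}$ is the convolution bound for regular estimators. The central sequence for a perturbation $(t_1,t_2(\cdot))/\sqrt n$ of the coefficients is $n^{-1/2}\sum_i\sigma_i^{-2}e_i(x_{1,i}'t_1+x_{2,i}'t_2(i/n))$. Under our assumptions, the last step of the proof of Theorem \ref{th2} shows that it is jointly Gaussian in the limit with $n^{-1/2}\sum_iz_i^*e_i$, with covariance $\Sigma^*t_1$. By Le Cam's third lemma, $\hat\beta_1^*$ is regular, and hence efficient.
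\end{enumerate}

\section{Lower bounds and sharpness of the conditions}
The obstruction is already present when the nuisance is a trend, so we take $p_1=p_2=1$ and $x_{2,i}=1$. We consider Gaussian arrays in which $e_i$ is independent of $x_i$ and the pairs $(x_{1,i}(u),e_i(u))$, $i\in\Z$, are i.i.d.\ $\mathcal N(0,I_2)$. Then $\Sigma_1=\Sigma_2=\Sigma^*=1$. Fix $\alpha$ and $\gamma$. For $\nu<\infty$, let $\mathcal M_\nu$ be the set of such arrays satisfying {\bf A1--A3}. Let $\mathcal M_\infty$ be the set of those satisfying {\bf A1--A2} and {\bf B1--B3} with $v=x$, and put $\varrho=s$ when $\nu=\infty$. Finally, let
$$\ell_n=1\ \text{ if }\ 2(1+\nu)\min(\alpha,\gamma)>s,\qquad \ell_n=\log n\ \text{ otherwise.}$$
In particular $\ell_n=1$ if $\nu=\infty$, and also if $\alpha=\gamma$ and $\nu>0$.

\begin{theo}\label{th3}
Let $\nu\in[0,\infty]$ and suppose that $\varrho\le1/2$. There is $c_1>0$ such that the following holds for every sequence of estimators $T_n$.
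\begin{enumerate}
\item For some array in $\mathcal M_\nu$, we have $\liminf_n\P\big(|T_n-\beta_1|\ge c_1n^{-\varrho}\ell_n^{-2}\big)\ge1/2$.
\item If $\varrho=1/2$ and $\ell_n=1$, then for some array in $\mathcal M_\nu$, $\sqrt n(T_n-\beta_1)$ does not converge in law to $\mathcal N(0,1)$.
\end{enumerate}
\end{theo}

\paragraph{Note.} Under {\bf A1--A3}, $\sqrt n$-consistent estimation is therefore possible if and only if $\varrho\ge1/2$. The limit law of Theorem \ref{th2} can be attained on the whole model if and only if $s>1/2$. Some finer points remain open. When $\ell_n=\log n$, our bounds differ by a factor $\log^2n$, and we do not know whether the Gaussian limit can be attained at $\varrho=1/2$. We have also not removed the logarithm in the last assertion of Theorem \ref{th2}.

\paragraph{Proof of Theorem \ref{th3}}
For each $n$ we construct two priors on models for $n$ observations. We will have $\beta_1=0$ under the first and $\beta_1=\tau_n\asymp n^{-\varrho}\ell_n^{-2}$ under the second. Any selection of one of these models for each $n$ will give an array in $\mathcal M_\nu$, and the two mixture laws $\bar P_0,\bar P_1$ of the data will be at total variation distance $o(1)$.

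This is sufficient. Indeed $\bar P_0(|T_n|\ge\tau_n/2)+\bar P_1(|T_n-\tau_n|\ge\tau_n/2)\ge1-o(1)$, and point 1 follows by selecting a nearly worst model for each $n$. If point 2 were false, the convergence would be uniform over the selections. We would get $\bar P_0(T_n\le0)\to1/2$ and $\limsup\bar P_1(T_n\le0)<1/2$, a contradiction.

\emph{Moment matching.} We use a device of \citet{WBCL}. For an integer $R\ge2$, Gaussian quadrature gives a finitely supported law $\mu_R$ with the same first $R$ moments as $\mathcal N(0,1)$. Consider a vector $\sum_k\omega_kw_k+V$. Here the $w_k$ are deterministic with $\sum_k|w_k|^2<\infty$, the $\omega_k$ are i.i.d., and $V$ is an independent Gaussian vector with covariance $\succeq I/4$. Changing the law of the $\omega_k$ from $\mathcal N(0,1)$ to $\mu_R$ changes the law of this vector, in total variation, by at most
\begin{equation}\label{mm}
C_R\sum_k|w_k|^{R+1}.
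\end{equation}
To see this, change one $\omega_k$ at a time. Convolution reduces the distance, so it suffices to consider $\omega_kw_k+\mathcal N(0,I/4)$. After a rotation this is a one-dimensional problem. Expand the translated Gaussian density to order $R$ in $\L^1(\R)$. The polynomial terms have the same mean under the two laws, and the remainder is $O(|w_k|^{R+1})$.

\emph{The case $\nu=\infty$.} Let $\xi_i=(\xi_i^1,\ldots,\xi_i^4)$ be standard Gaussian, $\epsilon_x=n^{-\gamma}$ and $\epsilon_y=n^{-\alpha}$. For the first prior, draw the $\omega_i$ from $\mu_R$ and let
$$x_{1,i}=\epsilon_x\omega_i+\xi^1_{i-1},\qquad y_i=\epsilon_y\omega_i+\xi_i^2.$$
Given $\omega$, the assumptions hold with $\beta_1=0$ and with $\beta_2$ interpolating the values $\epsilon_y\omega_i$ linearly. If the $\omega_i$ were standard Gaussian, the data would have the same law as in the model
$$x_{1,i}=(1+\epsilon_x^2)^{1/2}\xi^1_{i-1},\qquad y_i=\tau_nx_{1,i}+\Big(1+\frac{\epsilon_y^2}{1+\epsilon_x^2}\Big)^{1/2}\xi_i^2,\qquad\tau_n=\frac{\epsilon_x\epsilon_y}{1+\epsilon_x^2}.$$
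The second prior is the point mass at this model. The bound (\ref{mm}) is $C_Rn(\epsilon_x^2+\epsilon_y^2)^{(R+1)/2}$, which tends to $0$ if $R$ is large.

\emph{The case $\nu<\infty$.} Let $m=\lceil n^{\varrho/(1+\nu)}\rceil$ and $h=m/n$, so that $h^s\asymp m^{-1-\nu}\asymp n^{-\varrho}$. Put $\epsilon_x=h^\gamma/\ell_n$ and $\epsilon_y=h^\alpha/\ell_n$. Take a real Schwartz function $\psi$ with $\int\psi^2=1$ and Fourier transform supported in $(-\pi,\pi)$. Let
$$W(u)=\sum_{k\in\Z}\omega_k\psi(u/h-k),$$
where for the moment the $\omega_k$ are i.i.d.\ $\mathcal N(0,1)$, and let $\widetilde W$ be an independent copy. By Poisson summation, $\mathrm{Cov}(W(i/n),W(j/n))=\phi((i-j)/m)$, where $\phi(t)=\int\psi(w)\psi(w+t)dw$. Set $t_0=\epsilon_x\epsilon_y/2$, $t_k=\epsilon_x\epsilon_y\phi(k/m)$ for $k\ge1$, and $(\mathcal T\xi^j)_i=\sum_{k\ge0}t_k\xi^j_{i-k}$. The two models are
\begin{align*}
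&(0)\quad x_{1,i}=\epsilon_xW(i/n)+\xi_i^1+(\mathcal T\xi^3)_i,\qquad y_i=\epsilon_yW(i/n)+\xi_i^2+(\mathcal T\xi^4)_i,\\
&(1)\quad x_{1,i}=\epsilon_xW(i/n)+\xi_i^1+(\mathcal T\xi^2)_i,\qquad y_i=\epsilon_y\widetilde W(i/n)+\xi_i^2+(\mathcal T\xi^1)_i.
\end{align*}
The autocovariances agree, and in both models $\mathrm{Cov}(x_{1,i},y_j)=\epsilon_x\epsilon_y\phi((i-j)/m)$. So the two Gaussian mixtures are equal.

Now condition on the trends. Model (0) has $\beta_1=0$ and $\beta_2=\epsilon_yW$. In model (1), regressing the noise of $y_i$ on the noise of $x_{1,i}$ gives
$$\beta_1=\tau_n=\frac{\epsilon_x\epsilon_y}{1+\sum_kt_k^2},\qquad\beta_2=\epsilon_y\widetilde W-\tau_n\epsilon_xW,$$
with $e_i$ independent of $x_i$. We have $|t_k|\le C\ell_n^{-2}m^{-1-\nu}(1+k/m)^{-2-\nu}$. Hence $\sup_n|t_k|\le C(1+k)^{-1-\nu}$, with an extra factor $\log^{-2}(2+k)$ when $\ell_n=\log n$. Since $\ell_n=\log n$ when $\nu=0$, the dependence bound in {\bf A3} holds in all cases. Also $\sum_k|t_k|\to0$, so the noise has the required limit and a covariance $\succeq I/4$ for large $n$.

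It remains to control the trends. Suppose that
\begin{equation}\label{good}
|\omega_k|+|\widetilde\omega_k|\le C\ell_n\big(1+\mathrm{dist}(k,[0,1/h])\big)\quad\text{for all }k.
\end{equation}
Then $W$ and $\widetilde W$ are $O(\ell_n)$ on $[0,1]$, with derivatives $O(\ell_n/h)$. Thus $\beta_2$ and $\epsilon_xW$ tend uniformly to $0$ and are H\"older with exponents $\alpha$ and $\gamma$ and bounded constants, as required. If $\ell_n=\log n$, the event (\ref{good}) has probability $1-o(1)$, and we condition both priors on it. If $\ell_n=1$, we draw the coefficients from $\mu_R$ instead, so that (\ref{good}) always holds. In (\ref{mm}) we then have $\sum_k|w_k|^2\le Cn$ and
$$\max_k|w_k|^2\le Cm(\epsilon_x^2+\epsilon_y^2)\le Ch^{2\min(\alpha,\gamma)-s/(1+\nu)}\le Cn^{-\epsilon}.$$
For large $R$, each mixture changes by $o(1)$. $\square$

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}
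Three standard tools, Lemmas \ref{mom}--\ref{young}, are collected in Section \ref{aux}.

\subsection{Preliminary results for Theorem \ref{th1}}
In this subsection and the next, $h=m/n$, sums over $i$ run from $1$ to $N$, and $k$ is the index of the block containing $i$. The symbols $\tO$ and $\tO_\P$ hide a fixed power of $1/\eta$, while the constants $C$ do not depend on $\eta$. In both parts of Theorem \ref{th1}, and for both step sizes, we have for large $n$
\begin{equation}\label{stand}
\min(m,K)\ge n^\epsilon,\qquad K\le Cm^{1+2\nu},\qquad 1/\log n\le\eta\le\big(2\max_i|M_i|\big)^{-1}.
\end{equation}
Put $A_k=m^{-1}\sum_{i\in I_k}x_{2,i}x_{2,i}'$ and $\theta=(1-c_0\eta)^{1/2}$, so that $|I-\eta\E A_k|\le\theta^2$. The deterministic version of (\ref{rec1}) is
$$\bar Q_1=\bar Q_2=0,\qquad\bar Q_{k+2}=\bar Q_k+\frac\eta m\sum_{i\in I_k}M_i(q_i-\bar Q_k).$$
By {\bf A2}, $q_i$ is bounded and $|q_i-q_j|\le C|(i-j)/n|^\gamma$. Hence $|\bar Q_{k+2}|\le\theta^2|\bar Q_k|+C\eta$ and $\bar Q_{k+2}-q_{km}=(I-\eta\E A_k)(\bar Q_k-q_{km})+O(h^\gamma)$. Iterating gives
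\begin{equation}\label{track}
|\bar Q_k|\le C,\qquad|\bar Q_k-q_i|=\tO\big(h^\gamma+\theta^k\big).
\end{equation}
The first lemma controls the random part $U_k=Q_k-\bar Q_k$.

\begin{lem}\label{dec}
If $\chi$ is a centered array in $\R^{p_2}$ with $\Theta_{l,2}(\chi)\le C(1+l)^{-\nu}$ for all $l$, then
$$\sum_iU_k'\chi_i=\tO_\P\big(\sqrt K+Km^{-\nu}\big).$$
\end{lem}

\paragraph{Proof of Lemma \ref{dec}}
Let $X_k=m^{-1}\sum_{i\in I_k}\chi_i$, and let $\zeta_k$ be $m^{-1}\sum_{i\in I_k}x_{2,i}(x_{1,i}-\bar Q_k'x_{2,i})'$ minus its mean. The sum to be bounded is $m\sum_kU_k'X_k$, and
\begin{equation}\label{recU}
U_1=U_2=0,\qquad U_{k+2}=(I-\eta A_k)U_k+\eta\zeta_k.
\end{equation}
Let $(A_k^\circ,\zeta_k^\circ,X_k^\circ)$ be the conditional expectation of $(A_k,\zeta_k,X_k)$ given the $\xi_t$ with $(k-2)m<t\le km$. These triples are independent for indices $k$ of the same parity. Put $\Delta_k=|A_k-A_k^\circ|+|\zeta_k-\zeta_k^\circ|+|X_k-X_k^\circ|$. Since $\delta_{l,2}(xx')\le C\delta_{l,4}(x)$, Lemma \ref{mom} gives
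$$\|A_k^\circ-\E A_k\|_2+\|\zeta_k^\circ\|_2+\|X_k^\circ\|_2\le Cm^{-1/2},\qquad\|\Delta_k\|_2\le Cm^{-1/2-\nu}.$$
Let $\rho_k=1-\frac34c_0\eta+\eta|A_k^\circ-\E A_k|$. Then $\rho_k\ge1/2$, $|I-\eta A_k^\circ|\le\rho_k$, and $\|\rho_k\|_2\le1-c_0\eta/2$ for large $n$.

Define $U_k^\circ$ by (\ref{recU}) with $A_k^\circ,\zeta_k^\circ$ in place of $A_k,\zeta_k$. It is independent of the $k$-th triple, so $\|U_{k+2}^\circ\|_2\le\|\rho_k\|_2\|U_k^\circ\|_2+\eta\|\zeta_k^\circ\|_2$ and $\|U_k^\circ\|_2\le Cm^{-1/2}$. For each parity, the $(U_k^\circ)'X_k^\circ$ are martingale differences. Therefore
\begin{equation}\label{part0}
\Big\|\sum_k(U_k^\circ)'X_k\Big\|_1\le\Big\|\sum_k(U_k^\circ)'X_k^\circ\Big\|_2+\sum_k\|U_k^\circ\|_2\|\Delta_k\|_2\le C\big(\sqrt K/m+Km^{-1-\nu}\big).
\end{equation}

We now consider $V_k=U_k-U_k^\circ$. We have $|V_{k+2}|\le|I-\eta A_k|\,|V_k|+\eta\Delta_k(1+|U_k^\circ|)$. Using $\Delta_k\le c_0/4+\Delta_k^2/c_0$, we get
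$$|I-\eta A_k|\le\rho_k+\eta\Delta_k^2/c_0\le\rho_k\exp\big(2\eta\Delta_k^2/c_0\big).$$
By (\ref{stand}), the event $\mathcal E_L=\{\sum_k\Delta_k^2\le L\}$ has probability at least $1-C/L$. On this event,
$$|V_k|\le C_L\sum_{j<k}\Delta_jY_{j,k},\qquad Y_{j,k}=(1+|U_j^\circ|)\prod_{j<l<k}\rho_l,$$
where $j$ and $l$ have the parity of $k$. The factors of $Y_{j,k}$ and the variable $X_k^\circ$ are mutually independent, and each factor has standard deviation $O(m^{-1/2})$. Replacing the factors by their means one at a time and summing geometric series, we obtain
$$\sum_j\|Y_{j,k}\|_2=\tO(1),\qquad\sum_j\|Y_{j,k}-\E Y_{j,k}\|_2=\tO(m^{-1/2}).$$
On $\mathcal E_L$ we have $\Delta_k\le\sqrt L$, and hence
$$Y_{j,k}|X_k|\le Y_{j,k}|X_k^\circ|+\Delta_k\E Y_{j,k}+\sqrt L\,|Y_{j,k}-\E Y_{j,k}|.$$
For fixed $L$, the $\L^2$ norms of the right-hand side add up over $j$ to $\tO(m^{-1/2})$. By the Cauchy--Schwarz inequality, $\E[\mathbf 1_{\mathcal E_L}|V_k||X_k|]=\tO(m^{-1-\nu})$. We sum over $k$ and use (\ref{part0}). As $L$ is arbitrary, the lemma follows. $\square$

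\begin{lem}\label{expan}
Let $f_i\in\R^{p_2}$ be deterministic and bounded, with $|f_i-f_j|\le C|(i-j)/n|^\mu$ for some $\mu\in(0,1]$. Let $\varepsilon$ be a scalar array with $\E x_{2,i}\varepsilon_i=0$ and $\Theta_{l,2}(x\varepsilon)\le C(1+l)^{-\nu}$. Then
$$\sum_iz_i(x_{2,i}'f_i+\varepsilon_i)=\sum_i\tx_{1,i}\varepsilon_i+\tO_\P\Big(Nh^{\mu+\gamma}+(m+\sqrt N)h^{\mu\wedge\gamma}+\sqrt m+\sqrt K+Km^{-\nu}\Big).$$
\end{lem}

\paragraph{Proof of Lemma \ref{expan}}
We first work with a single step size. Define the deterministic backward recursion
$$\lambda_{K-1}=\lambda_K=0,\qquad\lambda_{k-2}=\lambda_k+\frac\eta m\sum_{i\in I_k}M_ir_i,\qquad r_i=f_i-\lambda_k,$$
and put $f_i=f_1$ for $i\le0$. The argument for (\ref{track}) gives
\begin{equation}\label{track2}
|\lambda_k|\le C,\qquad|\lambda_k-f_{km}|=\tO\big(h^\mu+\theta^{K-k}\big),\quad-1\le k\le K,
\end{equation}
and both bounds hold for $|r_i|$ as well. By (\ref{rec1}) and summation by parts,
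$$\sum_iz_i(\eta)x_{2,i}'\lambda_k=\frac m\eta\sum_{k=1}^K(Q_{k+2}-Q_k)'\lambda_k=\frac m\eta\sum_{k=1}^KQ_k'(\lambda_{k-2}-\lambda_k)=\sum_iQ_k'M_ir_i.$$
Set $w_{l,i}=(x_{l,i}x_{2,i}'-\E x_{l,i}x_{2,i}')r_i$ for $l=1,2$, and $R(\eta)=\sum_iq_i'M_ir_i$. Adding $\sum_iz_i(\eta)(x_{2,i}'r_i+\varepsilon_i)$ to the last display gives the exact identity
\begin{align*}
\sum_iz_i(\eta)(x_{2,i}'f_i+\varepsilon_i)={}&\sum_i\tx_{1,i}\varepsilon_i+R(\eta)+\sum_i\big[(q_i-\bar Q_k)'x_{2,i}\varepsilon_i+w_{1,i}-\bar Q_k'w_{2,i}\big]\\
&-\sum_iU_k'(x_{2,i}\varepsilon_i+w_{2,i}).
\end{align*}
Lemma \ref{dec} bounds the last sum. By Lemma \ref{mom}, (\ref{track}) and (\ref{track2}), the sum before it has $\L^2$ norm $\tO(\sqrt Nh^{\mu\wedge\gamma}+\sqrt m)$.

In $R(\eta)$, replacing $q_i$ by $q_{km}$ costs $\tO(Nh^{\mu+\gamma}+mh^\gamma)$. What is left is
$$\frac m\eta\sum_{k=1}^Kq_{km}'(\lambda_{k-2}-\lambda_k)=\frac m\eta\Big[q_m'\lambda_{-1}+q_{2m}'\lambda_0+\sum_{k=1}^{K-2}(q_{(k+2)m}-q_{km})'\lambda_k\Big].$$
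Let $\mathcal I$ be the bracket with every $\lambda_k$ replaced by $f_{km}$. It does not depend on $\eta$. Since $\theta^K=O(h^\mu)$ by (\ref{stand}), the bound (\ref{track2}) yields
$$R(\eta)=\frac m\eta\mathcal I+\tO\big(Nh^{\mu+\gamma}+mh^{\mu\wedge\gamma}\big).$$
The first term cancels in $2R(2\eta)-R(\eta)$. $\square$

\subsection{Proof of Theorem \ref{th1}}
We have $\hat\beta_1-\beta_1=(\sum_iz_ix_{1,i}')^{-1}\sum_iz_i(x_{2,i}'\beta_2(i/n)+e_i)$ whenever the matrix is invertible.
\begin{itemize}
\item Apply Lemma \ref{expan} with $\mu=\gamma$ to each coordinate of $x_{1,i}'=x_{2,i}'q_i+\tx_{1,i}'$. By (\ref{stand}) the remainder is $o_\P(N)$. Lemma \ref{mom} then gives
$$\frac1N\sum_iz_ix_{1,i}'=\frac1N\sum_i\E\tx_{1,i}\tx_{1,i}'+o_\P(1).$$
The matrix on the right is $\succeq c_0I$. In the first part of the theorem it converges to $\Sigma_1$, by local stationarity.
\item For the first part, apply Lemma \ref{expan} with $f_i=\beta_2(i/n)$, $\mu=\alpha$ and $\varepsilon=e$. Note that $mh^{\alpha\wedge\gamma}\le nh^s$. Up to powers of $\log n$, the remainder divided by $\sqrt n$ is of order
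$$n^{1/2-(1-c)s}+h^{\alpha\wedge\gamma}+h^{1/2}+m^{-1/2}+n^{1/2-c(1+\nu)}=O(n^{-\epsilon}).$$
The array $\tx_{1,i}e_i$ satisfies the assumptions of Lemma \ref{clt}, and its last $n-N$ terms add up to $O_\P(\sqrt m)$. This proves the first part.
\item In the second part $\eta$ is fixed. The quantities $N^{-1/2}$, $h^s$ and $m^{-1-\nu}$ are of order $n^{-\varrho}$, and $m/N\le Cm^{-1-\nu}$. By Lemmas \ref{expan} and \ref{mom}, the numerator is $O_\P(Nn^{-\varrho})$. $\square$
\end{itemize}

\subsection{Preliminary results for Theorem \ref{th2}}
From now on $\tO$ and $\tO_\P$ hide a fixed power of $\log n$, and all bounds are uniform over the first $J$ pairs $(d,g)$. If $s\ge1$, we decrease $\alpha$ and $\gamma$ so that $1/2<s<1$. Thus $s<1$ throughout.

The variables $\kappa_i$, $\kappa_ix_i$ and $b_i$ are bounded by $1$. They are Lipschitz functions of $(i/n,v_i,\ldots,v_{i-d+1})$ with constants $\tO(1)$. For a unit vector $w$, the Cauchy--Schwarz inequality gives $c_0^2\le\E[\kappa_i^2(w'x_i)^2]\,\E[(1+|x_i|^2)|x_i|^2]$. Hence
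\begin{equation}\label{pd}
\E\kappa_i^2x_ix_i'\succeq c_2I\quad\text{for some }c_2>0.
\end{equation}
Let $\Phi_{i,l}=(I-a_ia_i'/d)\cdots(I-a_{l+1}a_{l+1}'/d)$, with $\Phi_{l,l}=I$. Then $|\Phi_{i,l}|\le1$ and $S_i=d^{-1}\sum_{l\le i}\Phi_{i,l}a_lb_l$.

\begin{lem}\label{path}
\begin{enumerate}
\item For any vector $w$ and any $t\ge l$, $\sum_{i>t}|(\Phi_{i,l}-\Phi_{i-1,l})w|^2\le|\Phi_{t,l}w|^2$.
\item $d^{-1}\sum_{l\le i}|\Phi_{i,l}|\pi_l\le8$. In particular $|S_i|\le8$ and $|z_{j,i}|\le9\kappa_i$.
\item $\|\Phi_{l+L,l}\|_p=\tO\big((1+L)^{-2/p}\big)$ for $p\ge1$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{path}}
\begin{enumerate}
\item Put $w_i=\Phi_{i,l}w$ and $\varepsilon_i=a_i'w_{i-1}$. Since $w_i=w_{i-1}-a_i\varepsilon_i/d$ and $|a_i|\le1$,
\begin{equation}\label{energy}
|w_i-w_{i-1}|^2\le\varepsilon_i^2/d\le|w_{i-1}|^2-|w_i|^2.
\end{equation}
It remains to sum over $i>t$.
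\item Let the sums run over $l<i\le l+L$. From $|a_i'w|\le|\varepsilon_i|+d^{-1}\sum_t|\varepsilon_t|$ we get $\sum_i(a_i'w)^2\le(1+L/d)^2\sum_i\varepsilon_i^2$. With (\ref{energy}), this gives
\begin{equation}\label{contr}
|\Phi_{l+L,l}|^2\le1-\frac d{(d+L)^2}\lambda_{\min}\Big(\sum_{i=l+1}^{l+L}a_ia_i'\Big).
\end{equation}
Taking $L=d$ shows that $|\Phi_{i,i-d}|\le1-\pi_i/8$. Hence $|\Phi_{i,l}|\le\prod_{t\ge1,\,l+td\le i}(1-\pi_{l+td}/8)$. When $l$ runs over one residue class modulo $d$, the sum of these products multiplied by $\pi_l/8$ telescopes and is at most $1$. There are $d$ classes.
\item By (\ref{pd}) and Lemma \ref{mom}, there is a fixed $L_0$ such that $\Lambda_i=\lambda_{\min}(\sum_{i-L_0<t\le i}a_ta_t')$ satisfies $\E\Lambda_i\ge c_2L_0-C\sqrt{L_0}\ge1$ for $i\ge L_0$. Also $\Theta_{0,4}(\Lambda)<\infty$. Let $T=\lfloor L/L_0\rfloor$, which we may assume positive. By Lemma \ref{mom} and Markov's inequality, $\sum_{t=1}^T\Lambda_{l+tL_0}\ge T/2$ outside an event of probability at most $CT^{-2}$. By (\ref{contr}), $\E|\Phi_{l+L,l}|\le e^{-T/(Cd)}+CT^{-2}=\tO(L^{-2})$. Finally $|\Phi_{l+L,l}|^p\le|\Phi_{l+L,l}|$. $\square$
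\end{enumerate}

We also need a perturbation formula. Let $\widetilde S$ solve the same recursion with inputs $(\widetilde a,\widetilde b)$ bounded by $1$, and suppose that $|\widetilde S_i|\le8$. Subtracting the two recursions gives, for $t\le i$,
\begin{equation}\label{pert}
S_i-\widetilde S_i=\Phi_{i,t}(S_t-\widetilde S_t)+\sum_{l=t+1}^i\Phi_{i,l}\Delta_l,\qquad|\Delta_l|\le17|a_l-\widetilde a_l|+|b_l-\widetilde b_l|.
\end{equation}
The next lemma shows that each instrument removes $\beta_2$.

\begin{lem}\label{bias}
\begin{enumerate}
\item $|\E S_{i+t}-\E S_i|=\tO\big((t/n)^\gamma\big)$ for $\sqrt n\le i<i+t\le n$.
\item The variable $F=\sum_{i=1}^nz_{j,i}x_{2,i}'\beta_2(i/n)$ satisfies $\|F\|_1=\tO\big(n^{1-s}+n^{1/2-\alpha/4}\big)$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{bias}}
\begin{enumerate}
\item Let $\widetilde S_l$ be $S_{l+t}$ computed from the shifted innovations $(\xi_{k-t})_k$. Then $\E\widetilde S_i=\E S_{i+t}$, and $\gamma$-regularity gives $\|\Delta_l\|_2=\tO((t/n)^\gamma)$ for $l>d$. By (\ref{pert}) started at time $d$ and Lemma \ref{path},
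$$\|S_i-\widetilde S_i\|_1\le16\|\Phi_{i,d}\|_1+\sum_{l=d+1}^i\|\Phi_{i,l}\|_2\|\Delta_l\|_2=\tO\big(n^{-1}+(t/n)^\gamma\big).$$
\item Put $f_i=\beta_2(i/n)$. By (\ref{rec2}), $F=d\sum_i(S_i-S_{i-1})'f_i$. In $\E F$, the terms with $i\le\lceil\sqrt n\rceil$ contribute $\tO(1+n^{1/2-\alpha})$, by summation by parts. The others contribute $\tO(n^{1-s})$, by point 1 and Lemma \ref{young}.

To bound $F-\E F$, we apply (\ref{pert}) from time $0$ with $\widetilde S=S^{(t)}$, writing $\Delta_{l,t}$ for $\Delta_l$. Then $\|\Delta_{l,t}\|_4\le\bar\delta_{l-t}$, where $\sum_k\bar\delta_k=\tO(1)$. Moreover
$$F-F^{(t)}=d\sum_{l=1}^n\Delta_{l,t}'\Gamma_l,\qquad\Gamma_l=\Phi_{n,l}'f_l+\sum_{i=l+1}^n(\Phi_{i,l}-\Phi_{i-1,l})'(f_i-f_l).$$
Split the last sum into the ranges $L\le i-l<2L$, $L=1,2,4,\ldots$ By Lemma \ref{path}(1) and the Cauchy--Schwarz inequality, the range of index $L$ contributes at most $C(L/n)^\alpha\sqrt L\,|\Phi_{l+L-1,l}|$. By Lemma \ref{path}(3), this is $\tO((L/n)^\alpha)$ in $\L^4$ and $\tO(1/L)$ in $\L^{4/3}$.

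Let $\Gamma_{1,l}$ collect the ranges with $L\le n^{3/4}$, and let $\Gamma_{2,l}=\Gamma_l-\Gamma_{1,l}$. Since $\sum_l\|\Phi_{n,l}\|_{4/3}=\tO(1)$,
$$\max_l\|\Gamma_{1,l}\|_4=\tO(n^{-\alpha/4}),\qquad\sum_l\|\Gamma_{2,l}\|_{4/3}=\tO(n^{1/4}).$$
Write $F-F^{(t)}=Y_{1,t}+Y_{2,t}$ accordingly. H\"older's inequality gives
$$\sum_t\|Y_{1,t}\|_2^2=\tO(n^{1-\alpha/2}),\qquad\sum_t\|Y_{2,t}\|_1=\tO(n^{1/4}).$$
Let $\mathcal P_t=\E(\cdot|\F_t)-\E(\cdot|\F_{t-1})$. Since $\mathcal P_tF^{(t)}=0$, we have $F-\E F=\sum_{t\le n}\mathcal P_tY_{1,t}+\sum_{t\le n}\mathcal P_tY_{2,t}$. The terms of the first sum are orthogonal. Therefore $\|F-\E F\|_1=\tO(n^{1/2-\alpha/4}+n^{1/4})$, and $\alpha\le1$ gives the claim. $\square$
\end{enumerate}

\begin{lem}\label{lln}
Let $\Omega_n=n^{-1}\sum_i\E[\sigma_i^2Z_iZ_i']$ and $D_n=n^{-1}\sum_i\E[\sigma_i^2Z_i(z_i^*)']$. Then $|\hat\Omega-\Omega_n|+|\hat D-D_n|=O_\P(n^{-\epsilon})$ for some $\epsilon>0$.
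\end{lem}

\paragraph{Proof of Lemma \ref{lln}}
We first record some limits. By the conditional Minkowski inequality, $\sigma$ is locally stationary. As $1/\sigma_i$ is bounded, $x/\sigma$ is locally stationary too. The matrix $\E[x_0(u)x_0(u)'/\sigma_0(u)^2]$ is thus continuous in $u$, and it is positive definite by {\bf A2}. It follows that $q^*$ is continuous, that $\Sigma^*$ is positive definite and that $\sigma_iz_i^*$ is locally stationary.

On each segment used for the residuals, the averages of $\kappa_i^2x_ix_i'$ and of the martingale differences $\kappa_i^2x_ie_i$ are within $O(n^{-3/8})$ of their means in $\L^2$. The largest deviation over the segments is therefore $O_\P(n^{-1/4})$. By (\ref{pd}) and {\bf A1}, the largest error $\Delta$ of the fitted coefficients is $O_\P(n^{-\alpha/4})$. Since $\kappa_i|\hat e_i-e_i|\le\Delta$, Lemma \ref{path} gives $|z_{j,i}z_{k,i}(\hat e_i^2-e_i^2)|\le81\Delta(2|e_i|+\Delta)$. So we may replace $\hat e_i$ by $e_i$ in $\hat\Omega$.

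Let $S_i^{[L]}=d^{-1}\sum_{i-L<l\le i}\Phi_{i,l}a_lb_l$, and define $z_{j,i}^{[L]}$ with $S_{i-1}^{[L]}$ in place of $S_{i-1}$. We have $|S_i^{[L]}|\le8$, and $S_i-S_i^{[L]}$ equals $\Phi_{i,i-L}S_{i-L}$ if $i>L$ and $0$ otherwise. By Lemma \ref{path} and (\ref{pert}),
\begin{equation}\label{finite}
\|S_i-S_i^{[L]}\|_1=\tO(L^{-2}),\qquad\Theta_{0,2}\big(S^{[L]}\big)=\tO(L).
\end{equation}
Hence $z_{j,i}z_{k,i}e_i^2$ is within $\tO(L^{-1}+L^{1-r/2})$ in $\L^1$ of $z_{j,i}^{[L]}z_{k,i}^{[L]}\min(e_i^2,L)$, for which $\Theta_{0,2}=\tO(L^2)$. Taking $L=\lceil n^{1/8}\rceil$ and using Lemma \ref{mom} for each entry, we get the bound for $\hat\Omega$.

The same argument gives $\hat D-\E\hat D=O_\P(n^{-\epsilon})$. Finally $\E\hat D-D_n=n^{-1}\sum_i\E[Z_ix_{2,i}']q^*(i/n)$, which is $\tO(n^{-1/2}+n^{-\gamma})$ by (\ref{rec2}) and Lemma \ref{bias}(1). $\square$

\medskip
The last lemma says that our instruments approximate $z_i^*$. For a $J\times p_1$ matrix $\Pi$, set
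$$\mathcal R_n(\Pi)=\frac1n\sum_{i=1}^n\E\big[\sigma_i^2|\Pi'Z_i-z_i^*|^2\big].$$

\begin{lem}\label{dense}
For each $\delta>0$ there is a fixed matrix $\Pi$, completed with zero rows as $J$ grows, such that $\limsup_n\mathcal R_n(\Pi)\le\delta$.
\end{lem}

\paragraph{Proof of Lemma \ref{dense}}
Fix a pair $(d,g)$. Define $a_l(u)$, $\pi_l(u)$ and $b_l(u)$ for $l\in\Z$ from the stationary process $v_l(u)$, with $u$ in place of $l/n$. The argument of Lemma \ref{path}(2) shows that $S_i(u)=d^{-1}\sum_{l\le i}\Phi_{i,l}(u)a_l(u)b_l(u)$ converges absolutely and is bounded by $8$. This is a stationary solution of (\ref{rec2}). Let $z_{j,0}(u)$ be the corresponding instrument. By stationarity,
\begin{equation}\label{orth}
\E\big[x_{2,0}(u)z_{j,0}(u)\big]=d\,\E\big[S_0(u)-S_{-1}(u)\big]=0.
\end{equation}
As $i/n\to u>0$, the finite sum $S_i^{[L]}$ converges in probability to its stationary analogue. For a fixed pair, (\ref{finite}) holds without logarithms. Hence $z_{j,i}\to z_{j,0}(u)$ in probability, and $\sigma_iz_{j,i}\to\sigma_0(u)z_{j,0}(u)$ in $\L^2$. From now on we drop the time index $0$, and often the argument $u$. For a fixed $\Pi$, dominated convergence gives
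$$\mathcal R_n(\Pi)\to\int_0^1\E\big|\sigma\Pi'Z-\tx_1^*/\sigma\big|^2du.$$

In the Hilbert space $\L^2([0,1],\L^2(\P))$, let $\mathbb H$ be the closed subspace of the $H$ such that, for almost every $u$, $H(u)$ is $\mathcal V(u)$-measurable and $\E[Hx_2/\sigma]=0$. By {\bf B3}, (\ref{orth}) and the definition of $q^*$, it contains all the $\sigma z_j$ and the coordinates of $\tx_1^*/\sigma$. So it suffices to show that if $H\in\mathbb H$ is orthogonal to all the $\sigma z_j$, then $H=0$.

Fix $g$ and $u$. Adding zero coefficients, we may pair $g$ with every large $d$, and we let $d\to\infty$. Put $A=\E aa'$, which is positive definite by (\ref{pd}). By the ergodic theorem, $\pi_0(u)\to\lambda_{\min}(A)$. Since $|S_0(u)-S_{-1}(u)|\le9/d$, any weak limit point of $S_{-1}(u)$ in $\L^2$ is invariant under the shift of the innovations, and hence constant. By (\ref{orth}), this constant is $\lambda_{\min}(A)A^{-1}\E[ag]$. As $|S_{-1}(u)|\le8$, the weak convergence extends to test variables in $\L^1$. We apply it to $\varphi=\kappa\sigma H$ and integrate in $u$ by dominated convergence:
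$$0=\lim_{d\to\infty}\int_0^1\E\big[\varphi\,(b-a'S_{-1})\big]du=\int_0^1\lambda_{\min}(A)\,\E\big[g\,(\varphi-a'w(u))\big]du,\qquad w(u)=A^{-1}\E[a\varphi].$$
By continuity this holds for all real coefficients in $g$. By uniqueness of the Fourier transform of a finite signed measure, the conditional expectation of $\varphi-a'w(u)$ given $v_0(u),\ldots,v_{-l}(u)$ vanishes for almost every $u$ and every $l$. This variable is $\mathcal V(u)$-measurable, so it is zero. Thus $H=x_2'w(u)/\sigma$, and $\E H^2=\E[Hx_2'/\sigma]w(u)=0$. $\square$

\subsection{Proof of Theorem \ref{th2}}
\begin{itemize}
\item The deterministic matrix $\Pi_n=(\Omega_n+J^{-1}I)^{-1}D_n$ minimizes $\mathcal R_n(\Pi)+J^{-1}\mathrm{tr}(\Pi'\Pi)$. Comparing it with the matrices of Lemma \ref{dense} gives $\mathcal R_n(\Pi_n)\to0$. Both regularized inverses have norm at most $J$. Hence $|\Pi_n|=\tO(1)$ and, by Lemma \ref{lln}, $\hat\Pi-\Pi_n=O_\P(n^{-\epsilon})$.
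\item By Lemma \ref{lln} and the Cauchy--Schwarz inequality,
$$\hat\Pi'\hat D=\Pi_n'D_n+o_\P(1)=\frac1n\sum_{i=1}^n\E\big[\sigma_i^2z_i^*(z_i^*)'\big]+O\big(\mathcal R_n(\Pi_n)^{1/2}\big)+o_\P(1)=\Sigma^*+o_\P(1).$$
\item The vectors $Z_i$ and $z_i^*$ are $\F_{i-1}$-measurable. So $\|n^{-1/2}\sum_iZ_ie_i\|_2=\tO(1)$ and
$$\Big\|\frac1{\sqrt n}\sum_{i=1}^n(\Pi_n'Z_i-z_i^*)e_i\Big\|_2^2=\mathcal R_n(\Pi_n)\to0.$$
Together with Lemma \ref{bias}(2), this gives
$$\hat\Pi'\frac1{\sqrt n}\sum_{i=1}^nZ_i(y_i-x_{1,i}'\beta_1)=\frac1{\sqrt n}\sum_{i=1}^nz_i^*e_i+o_\P(1)+\tO_\P\big(n^{1/2-s}\big).$$
\item As $i/n\to u$, $z_i^*e_i$ converges in probability to $\tx_{1,0}^*(u)e_0(u)/\sigma_0(u)^2$. Its second moment $\E|\sigma_iz_i^*|^2$ converges to that of the limit, so the convergence holds in $\L^2$. Lemma \ref{clt} gives $n^{-1/2}\sum_iz_i^*e_i\Rightarrow\mathcal N(0,\Sigma^*)$, and both assertions on $\hat\beta_1^*$ follow. $\square$
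\end{itemize}

\subsection{Auxiliary results}\label{aux}
The first lemma concerns one row of an array, so the dependence coefficients in it may be computed for that row only.

\begin{lem}\label{mom}
\begin{enumerate}
\item For $p\ge2$ and deterministic linear maps $c_i$,
$$\Big\|\sum_ic_i(W_i-\E W_i)\Big\|_p\le C\Big(\sum_i|c_i|^2\Big)^{1/2}\Theta_{0,p}(W).$$
\item If $V=\sum_{i\in I_k}W_i$ and $V^\circ=\E(V\,|\,\xi_t,(k-2)m<t\le km)$, then $\|V-V^\circ\|_2\le C\sqrt m\,\Theta_{m,2}(W)$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{mom}}
The first point is the usual moment inequality; see \citet{Wu} and \citet[Lemma A.1]{ZW}. It follows from Burkholder's inequality applied to $\sum_ic_i\mathcal P_{i-l}W_i$ for each $l\ge0$. For the second, reveal the $\xi_t$, $t\le(k-2)m$, in decreasing order of $t$. The resulting martingale differences have $\L^2$ norm at most $\|V-V^{(t)}\|_2\le\sum_{i\in I_k}\delta_{i-t,2}(W)$. Each of these bounds is at most $\Theta_{m,2}(W)$, and their sum is at most $m\Theta_{m,2}(W)$. $\square$

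\begin{lem}\label{clt}
Let $W$ be a centered locally stationary array such that $\Theta_{0,2}(W)<\infty$ or $\E(W_i|\F_{i-1})=0$. Then $n^{-1/2}\sum_{i=1}^nW_i\Rightarrow\mathcal N(0,\int_0^1\Lambda(u)du)$, where $\Lambda(u)=\sum_{l\in\Z}\mathrm{Cov}(W_0(u),W_l(u))$.
\end{lem}

\paragraph{Proof of Lemma \ref{clt}}
The processes $W_i(u)$ inherit the assumptions. Let $u_i=\lceil Li/n\rceil/L$ and $\epsilon_{n,L}=\max_i\|W_i-W_i(u_i)\|_2$. The $\L^2$ norm of $n^{-1/2}\sum_i(W_i-W_i(u_i))$ is at most $C\sum_k\min(\delta_{k,2}(W),\epsilon_{n,L})$ in the first case, and at most $\epsilon_{n,L}$ in the second. Both bounds vanish as $n\to\infty$ and then $L\to\infty$. Applied to $W_i(u)-W_i(w)$, the same bounds show that $\Lambda$ is continuous.

For fixed $L$, the stationary ergodic process $V_i=(W_i(l/L))_{1\le l\le L}$ satisfies $\sum_{i\ge0}\|\mathcal P_0V_i\|_2<\infty$. Its normalized partial sums therefore converge to a Brownian motion with the long-run covariance of $V$ \citep{Han,Wu}. So $n^{-1/2}\sum_iW_i(u_i)\Rightarrow\mathcal N(0,L^{-1}\sum_l\Lambda(l/L))$, and we let $L\to\infty$. $\square$

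\medskip
The last result is a discrete form of the inequality of \citet{Young}.

\begin{lem}\label{young}
Suppose that $|f_i-f_j|\le C_f|i-j|^\alpha$ and $|g_i-g_j|\le C_g|i-j|^\gamma$ for $0\le i,j\le L$, where $s=\alpha+\gamma<1$. Then
$$\Big|\sum_{i=1}^Lf_i'(g_i-g_{i-1})-f_L'(g_L-g_0)\Big|\le\frac{2C_fC_gL}{1-s}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{young}}
In a partition of $\{0,\ldots,L\}$ with $j\ge1$ interior points, some interior point $t$ has neighbours $t_-<t<t_+$ with $t_+-t_-\le2L/j$. Removing $t$ changes the Riemann sum by $(f_{t_+}-f_t)'(g_t-g_{t_-})$, which is at most $C_fC_g(2L/j)^s$ in absolute value. We remove the points one by one and sum over $j<L$. $\square$

\end{document}
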